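\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SY}{{\mathcal{Y}}}
\newcommand{\SL}{{\mathcal{L}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SX}{{\mathcal{X}}}
\newcommand{\Xev}{{\mathcal{X}_{\mathrm{ev}}}}
\newcommand{\Xodd}{{\mathcal{X}_{\mathrm{odd}}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Wave}{\operatorname{Wave}}
\newcommand{\Engel}{\operatorname{\mathfrak{Engel}}}
\newcommand{\FEngel}{\operatorname{\mathfrak{FEngel}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
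\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The optimal turning number in the classification of prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58A30.}
\keywords{Engel structure, $h$--principle, Lorentz prolongation, convex curve}

\begin{abstract}
Cartan and Lorentz prolongations are Engel structures tangent to the fibres of a circle bundle. Del Pino showed that, when the turning numbers are at least $6$, formally homotopic prolongations can be joined by Engel structures tangent to the fibres. Between convex Lorentz prolongations, his homotopies also keep the kernel transverse to the fibres. We find the optimal bound for homotopies of this second kind: it is $2$ if the Euler class $c$ of the bundle satisfies $3c=0$, and $3$ otherwise. Below the bound, Lorentz prolongations are rigid.

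If only tangency to the fibres is required, no bound is needed. Indeed, Engel structures containing any prescribed line field satisfy the complete $h$--principle.
\end{abstract}

\maketitle

\section{Introduction. How large must the turning number be?}

The oldest examples of Engel structures are the \textsl{Cartan} and \textsl{Lorentz prolongations}. They live on a circle bundle $N(c)$, of Euler class $c$, over a $3$--manifold $N$, and they contain the direction of the fibres. A plane field with this property is the same thing as a family of closed curves in $\NS^2$, one for each fibre. The curves are great circles in the Cartan case and conics in the Lorentz case. The number of times they are traversed is the \textsl{turning number}.

Once the existence problem for Engel structures had been solved \cite{Vo,CPPP}, del Pino took up the classification of prolongations. He proved in \cite[Theorem 3]{dP} that two families with turning numbers at least $6$ are Engel homotopic whenever they are formally homotopic, and that $6$ can be replaced by $2$ if $c=0$. His argument gives more than this. The homotopy remains tangent to the fibres and, if the two ends are Lorentz prolongations with convex curves, all the intermediate curves are convex too. For unconstrained Engel homotopies, Casals, del Pino and Presas later removed the bound using loose structures \cite[Corollary 4]{CPP}. A different flexible class was found by del Pino and Vogel \cite{PV}. Neither of these two results controls the position of the homotopy with respect to the fibres. We determine here the optimal bound in each of the two constrained problems.

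Section \ref{sec:space} deals with homotopies tangent to the fibres, for which the turning number turns out to be irrelevant (Corollary \ref{cor:fibre}). The reason is Theorem \ref{thm:hp}, a complete $h$--principle for the Engel structures that contain a given line field. It is $C^1$--close for plane fields that are already non--integrable. The proof is a form of convex integration, in which the usual corrugations are supplemented by an explicit function on a Heisenberg nilmanifold.

Section \ref{sec:convex} deals with convex homotopies, for which there is a threshold. Our main result, Theorem \ref{thm:main}, says that it equals $2$ if $3c=0$ and $3$ otherwise. From the threshold on, the classification is formal. Below it, two Lorentz prolongations are convexly homotopic only if they are already homotopic as Lorentz prolongations, and this is strictly finer than formal homotopy for every $N$ and $c$. As in \cite{dP}, we rely on the results of Little \cite{Li} and Saldanha \cite{Sa1,Sa2} about convex curves. The obstruction $3c$ comes from studying them equivariantly with respect to shifts of the parameter.

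\section{Preliminaries} \label{sec:prelim}

Ambient manifolds are closed and smooth, and spaces of maps carry the $C^\infty$--topology.

\subsection{Engel structures and their formal counterpart} \label{ssec:formal}

A plane field $\SD$ on a $4$--manifold $M$ is \textsl{non--integrable} if $\SE=[\SD,\SD]$ has rank $3$ everywhere. In that case the Lie bracket defines an isomorphism $\det\SD\cong\SE/\SD$ and a section $\sigma$ of the rank $2$ bundle
\begin{equation} \label{eq:bundle}
\Hom(\SD\otimes\SE/\SD,\ TM/\SE).
\end{equation}
The plane field is \textsl{Engel} if $\sigma$ has no zeroes. The line field $\SW\subset\SD$ annihilated by $\sigma$ is then called the \textsl{kernel}.

A \textsl{formal Engel structure} is a flag $\SW\subset\SD\subset\SE\subset TM$ together with isomorphisms $\det\SD\cong\SE/\SD$ and $\det(\SE/\SW)\cong TM/\SE$. Giving $\SW$ and the second isomorphism amounts to giving a nowhere vanishing section $\nu$ of (\ref{eq:bundle}). We call the structure \textsl{genuine} where all its data are induced by $\SD$. For a line field $\SY$, we write $\Engel(M,\SY)\subset\FEngel(M,\SY)$ for the spaces of Engel and formal Engel structures with $\SY\subset\SD$.

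\subsection{Generalised prolongations}

Fix a connected, oriented $3$--manifold $N$ and a positive trivialisation of $TN$. Let $\pi:N(c)\to N$ be the principal bundle with group $\NS^1=\R/2\pi\Z$ and Euler class $c\in H^2(N,\Z)$. We write the action as $p+t$, and set $\SY=\langle\partial_t\rangle$. On $N(c)$, as in \cite{dP}, the plane fields are oriented, both for Engel and for formal Engel structures.

An Engel structure on $N(c)$ containing $\SY$ is a \textsl{generalised prolongation}. Any oriented plane field containing $\SY$ has the form $\langle\partial_t,\gamma\rangle$ for a unique map $\gamma:N(c)\to\NS^2$. It is non--integrable exactly when $\gamma'=\partial_t\gamma$ never vanishes, and then it has a \textsl{Frenet map}
\[ \Gamma=\bigl(\gamma,\ \gamma'/|\gamma'|,\ \gamma\times\gamma'/|\gamma'|\bigr):N(c)\to\SO(3). \]
We say that $\gamma$ is \textsl{convex} if $\det(\gamma,\gamma',\gamma'')>0$, and \textsl{concave} if $-\gamma$ is convex. The convex and concave maps are precisely the generalised prolongations whose kernel is everywhere transverse to $\SY$; see \cite[Subsection 2.2]{CPP}. The two classes differ only by the orientation of $\SD$. A \textsl{convex homotopy} is a homotopy through convex maps.

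\subsection{Cartan and Lorentz prolongations}

A generalised prolongation is \textsl{Cartan} if $\SW=\SY$. It is \textsl{Lorentz}, with turning number $k\geq1$, if $\gamma$ maps each fibre as a $k$--fold covering onto the circle of rays in one half of the light cone of a lorentzian metric on $N$.

Let $R(t)$ be the rotation of angle $t$ about $e_3$, and put
\[ v=(1,0,1)/\sqrt2,\qquad \omega_k(t)=R(kt)v. \]
Thus $\omega_k$ is a circle of geodesic curvature $1$ traversed $k$ times. A convex Lorentz prolongation is \textsl{round} if
\[ \gamma=Fv,\qquad F:N(c)\to\SO(3),\qquad F(p+t)=F(p)R(kt). \]
Its Frenet map is $F$ multiplied on the right by a constant matrix.

\begin{lemma} \label{lem:round}
The inclusion of the round prolongations of turning number $k$ into the convex Lorentz prolongations of turning number $k$ is a weak homotopy equivalence. Round prolongations exist if and only if $kc$ vanishes mod $2$, and then $\Maps(N,\SO(3))$ acts on them freely and transitively.
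\end{lemma}
\begin{proof}
The space of half cones retracts to $\NS^2$, and the space of positive $k$--fold coverings of a circle retracts to $\NS^1$. Hence the $\NS^1$--equivariant inclusion of $\SO(3)\cdot\omega_k$ into the space of convex $k$--fold conics is a weak equivalence. So is the induced map between sections of the associated bundles over $N$. Finally, $F$ is a trivialisation of the $\SO(3)$--bundle associated to $t\mapsto R(kt)$. Over a $3$--manifold the only obstruction is $w_2=kc \bmod 2$.
\end{proof}

The next lemma is the quaternionic argument of \cite[Subsection 4.4]{dP}.

\begin{lemma} \label{lem:frenet}
Let $\phi_0,\phi_1$ be families of Cartan or of Lorentz prolongations, parametrised by a CW--complex $K$. The following are equivalent: they are formally homotopic; their Frenet maps $N(c)\times K\to\SO(3)$ are homotopic; they are homotopic in $\FEngel(N(c),\SY)$.
\end{lemma}
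\begin{proof}
Frame $N(c)$ by $\partial_t$ and a lift of the framing of $N$. Up to contractible choices, a formal Engel structure is a positive orthonormal framing adapted to its flag, that is, a map to $\SO(4)$. For $\phi_i$, this framing is obtained from $(\partial_t,\Gamma)$ by rotating the first two vectors. The angle is constantly $0$ or $\pi$ in the Cartan case, and it avoids these two values in the Lorentz case. It can therefore be contracted to zero within $\FEngel(N(c),\SY)$. Now $\SO(4)\cong\NS^3\times\SO(3)$ retracts onto the stabiliser $\SO(3)$ of the first vector, and maps into this subgroup are formal structures with $\SW=\SY$.
\end{proof}

\section{The space of generalised prolongations} \label{sec:space}

\subsection{Statement of the theorem}

\begin{theorem} \label{thm:hp}
For every line field $\SY$ on a $4$--manifold $M$, the inclusion
\[ \Engel(M,\SY)\to\FEngel(M,\SY) \]
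is a weak homotopy equivalence. More precisely, let $\phi:\D^n\to\FEngel(M,\SY)$ be a smooth family that is genuine near a closed set $Z\subset M\times\D^n$ containing $M\times\partial\D^n$. Then $\phi$ is homotopic in $\FEngel(M,\SY)$, relative to $Z$, to a genuine family.

The deformation of the plane fields can be made arbitrarily $C^0$--small. It can be made arbitrarily $C^1$--small if they are non--integrable, with $\SE$ and the isomorphism $\det\SD\cong\SE/\SD$ given by the Lie bracket.
\end{theorem}

\begin{corollary} \label{cor:fibre}
Let $K$ be a CW--complex, and let $\phi_0,\phi_1$ be $K$--families of Cartan or of Lorentz prolongations on $N(c)$, with arbitrary turning numbers. They are homotopic through generalised prolongations if and only if they are formally homotopic. Moreover, the space of all generalised prolongations is weakly equivalent to $\Maps(N(c),\SO(3)\times\NS^1)$.
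\end{corollary}
\begin{proof}
Orientations are carried along by homotopies, so Theorem \ref{thm:hp} holds for oriented plane fields. The first claim follows from Lemma \ref{lem:frenet}. For the second, a formal structure containing $\SY$ is determined, up to contractible choices, by the oriented flag $\SD/\SY\subset\SE/\SY$ and the angle from $\SY$ to $\SW$.
\end{proof}

\subsection{The local model} \label{ssec:model}

Let $\SD\supset\SY$ be non--integrable. In a suitable flow box for $\SY$ we can write $\SD=\langle\partial_s,\partial_x+g\partial_z+f\partial_y\rangle$ with $g_s\neq0$. Taking $t=g$ as a coordinate in place of $s$ gives
\[ \SD=\langle\partial_t,\ X+f\partial_y\rangle,\qquad X=\partial_x+t\partial_z,\qquad \SY=\langle\partial_t\rangle. \]
Conversely, any function $f$ defines a non--integrable plane field containing $\SY$. The bracket of the two generators is $\partial_z+f_t\partial_y$. Bracketing once more shows that, in the resulting trivialisation of (\ref{eq:bundle}),
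\[ \sigma(f)=Lf+(0,\ ff_{ty}-f_yf_t),\qquad\text{where}\quad Lf=(f_{tt},\ Xf_t-f_z). \]

\begin{definition}
A \emph{pattern} is a family $U=(U^\eps)_{0<\eps<1}$ of smooth functions of $(x,z,t)\in\R^3$ such that, uniformly on $\R^3$ as $\eps\to0$, the functions $U^\eps$, $U^\eps_t$, $XU^\eps$ tend to zero, while $U^\eps_z$ and $LU^\eps$ remain bounded.
\end{definition}

Patterns form a vector space. We usually omit $\eps$ from the notation, and $o(1)$ refers to $\eps\to0$. Let $\Omega\subset\R^4\times\R^n$ be open and bounded, the second factor being the parameter space. Let $u=\sum a_iU_i$ be a finite sum of patterns with coefficients $a_i\in C^\infty_c(\Omega)$ independent of $\eps$. By the Leibniz rule, $Lu=\sum a_iLU_i+o(1)$, and $u,u_t,u_y,u_{ty},Xu$ are all $o(1)$. So, for any fixed $f$,
\begin{equation} \label{eq:mod}
\begin{split}
\sigma(f+u)&=\sigma(f)+\textstyle\sum a_iLU_i+o(1),\\
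\|u\|_{C^1}&\leq C_\Omega\sup\bigl|\textstyle\sum a_i\partial_zU_i\bigr|+o(1).
\end{split}
\end{equation}

\begin{example}
Let $\ell=(\ell_1,\ell_2)\in\R^2$ with $\ell_1\neq0$. Let $g$ be a $1$--periodic function of mean zero, and choose a periodic $G$ with $G''=g$. Put $\theta=(\ell_1t+\ell_2x)/\sqrt\eps$. The usual corrugation $\Wave(\ell,g)=\eps G(\theta)/\ell_1$ is a pattern. It does not depend on $z$, and
\[ L\Wave(\ell,g)=g(\theta)\,\ell. \]
\end{example}

We fix, for the rest of the section, two smooth $1$--periodic functions $\beta_+,\beta_-\geq0$ of mean $1$ and with disjoint supports.

\subsection{Patterns that avoid a ray}

Each wave takes the value $0$ under $L$ somewhere. The following lemma will produce patterns that do not.

\begin{lemma} \label{lem:periodic}
There are an integer $T>0$ and a smooth function $P:\R^3\to\R$, invariant under the unit translations in $x$ and $z$ and under $\Phi(x,z,t)=(x,z+Tx,t+T)$, such that at every point at least one component of $LP$ is positive.
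\end{lemma}
\begin{proof}
Set $\zeta_{-1}=z+x$, $\zeta_0=z+1/4$ and $\zeta_1=z-x$. For a function $q(\zeta,s)$ evaluated at $(\zeta_j,t-j)$ we have $X\zeta_j=s$, and therefore
\begin{equation} \label{eq:layer}
Lq=\bigl(q_{ss},\ \partial_\zeta(sq_s-q)\bigr).
\end{equation}
Choose a $1$--periodic $J\geq0$ that vanishes near $\Z$ and is positive at distance at least $1/10$ from $\Z$. Since $\zeta_{-1}+\zeta_1-2\zeta_0=-1/2$, the three numbers $J(\zeta_j)$ never vanish together. Rescale $J$ so that $\sum_jJ(\zeta_j)\geq3$ everywhere.

Let $\chi$ be supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Let $V$ be $1$--periodic with $V'<0$ on $\supp J$, and so small that $\sup|V|\cdot\sup|\chi''|<1$. Let $h$ be a smooth convex function with $h(s)=|s|$ for $|s|\geq1$, and put $h_r(s)=rh(s/r)$ for $0<r<1/4$. Define
\[ P_0=\frac{t^2}{2}+\sum_{j=-1}^{1}\bigl[V(\zeta_j)\chi(t-j)-J(\zeta_j)h_r(t-j)\bigr]. \]
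The first component of $LP_0$ is positive unless, for some $j$, we have $|t-j|\leq r$ and $\zeta_j\in\supp J$. The function $sh_r'-h_r$ is $O(r)$ and vanishes for $|s|\geq r$. By (\ref{eq:layer}), the second component at such a point is $-V'(\zeta_j)+O(r)$. We fix $r$ small enough to make it positive.

It remains to close $P_0$ up in the $t$--direction. The map $\Phi$ preserves $\partial_t$, $X$ and $\partial_z$, so it commutes with $L$. At $t=\pm2$ we have $\partial_t^2P_0=1$ and
\[ \partial_tP_0=\pm\bigl(2-\textstyle\sum_jJ(\zeta_j)\bigr). \]
Take $T>4+2\max_{t=\pm2}|P_0|$. On each $t$--line we have to join the germ of $P_0$ at $t=2$ to the germ of $P_0\circ\Phi^{-1}$ at $t=T-2$. The first has slope at most $-1$, the second has slope at least $1$, and the chord has slope in $(-1,1)$. They can thus be joined by a function with positive second derivative. Such interpolations persist for nearby $(x,z)$ and form a convex set, so a partition of unity makes them depend smoothly on $(x,z)\in\R^2/\Z^2$. This defines $P$ for $-2\leq t\leq T-2$, and we extend it by $\Phi$--invariance.
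\end{proof}

Say that a pattern $U$ is \textsl{adapted} to a unit vector $e\in\R^2$ if, for small $\eps$, the values of $LU^\eps$ stay at a uniformly positive distance from the closed ray $\R_{\leq0}e$. If $U$ ranges over a finite--dimensional space of patterns, this is an open condition on $(U,e)$, with locally uniform constants.

\begin{lemma} \label{lem:family}
There is a smooth map $e\mapsto U_e$, from the unit circle to a finite--dimensional space of patterns, such that $U_e$ is adapted to $e$.
\end{lemma}
\begin{proof}
The functions $P$, $P_t$, $XP$, $P_z$ and $LP$ are invariant under a cocompact group, so they have compact image. It follows that
\[ U^\eps=\eps^2P(x/\eps,\ z/\eps^2,\ t/\eps) \]
is a pattern, and $LU^\eps$ has the same image as $LP$. It is adapted to every $e$ in the closed first quadrant. Changing the sign of $P$ changes the sign of $LP$, and the substitution $(x,z)\mapsto(-x,-z)$ changes the sign of its second component only. So we have one pattern for each closed quadrant.

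Let $U,U'$ be the patterns of two adjacent quadrants. Both are adapted to all directions near the common side. Choose one such direction $e$ whose first coordinate is non--zero. Let $\Sigma$ be the compact set of values of $LU$ and $LU'$, and let $d>0$ be its distance from $\R_{\leq0}e$. With $\theta$ the phase of the waves in direction $e$, put
\[ \hat U=\beta_+(\theta)U+d\Wave(e,1-\beta_+),\qquad \hat U'=\beta_-(\theta)U'+d\Wave(e,1-\beta_-). \]
Each derivative of $\beta_\pm(\theta)$ costs a factor $\eps^{-1/2}$, whereas $U=O(\eps^2)$ and $U_t,XU=O(\eps)$, and likewise for $U'$. Hence $\hat U$ and $\hat U'$ are patterns. Along the polygonal path with vertices $U,\hat U,\hat U',U'$, every value of $L$ has the form
\[ d(1-\rho)e+\rho w+o(1),\qquad w\in\Sigma,\quad 0\leq\rho\leq\max(\beta_++\beta_-). \]
Here we use that $\beta_+\beta_-=0$. The main terms form a compact set that misses $\R_{\leq0}e$. Indeed, $d(1-\rho)e+\rho w=-se$ with $s\geq0$ would force $\rho>0$ and $w=(d-(d+s)/\rho)e$, which is at distance less than $d$ from the ray.

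The whole path is therefore adapted to $e$, and so to all directions in a short arc around $e$. We let the family run through this path along that arc, do the same for the other three pairs of adjacent quadrants, and keep the family constant in between.
\end{proof}

\subsection{Proof of the theorem}

\subsubsection{Step I. Non--integrability}

For plane fields containing $\SY$, non--integrability is a first order relation: in a flow box it reads $\gamma'\neq0$, for a map $\gamma$ into $\R\mathbb{P}^2$. Its complement meets each principal subspace in the empty set, in a subspace of codimension $2$, or in everything. The relation is thus open and ample. By Gromov's theorem (\cite[Section 2.4]{Gr}, \cite[Chapter 18]{EM}), it satisfies the parametric, relative, $C^0$--close $h$--principle. The monomorphism $\det\SD\cong\SE/\SD\subset TM/\SD$ provides a formal solution. Carrying $\nu$ along the resulting homotopy, we reduce to the case described in the last sentence of the theorem. What remains is to achieve $\nu=\sigma$.

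\subsubsection{Step II. Localisation}

Enlarge $Z$ slightly, and cover the rest of $M\times\D^n$ by finitely many compact sets. We take each of them inside the product of a flow box as in Subsection \ref{ssec:model} with a ball of parameters. The condition $g_s\neq0$ survives $C^1$--small deformations. We may therefore treat these compact sets one at a time, adding each to $Z$ once it has been dealt with.

Let $A$ be the current compact set, and let $\Omega$ be its chart with $Z$ removed. The formal structure is a pair $(f,\nu)$ with $\nu$ nowhere zero. Choose a cut--off function $\chi$, compactly supported in the chart and equal to $1$ near $A$. Fix the function $\tau=(1-\chi)(\sigma(f)-\nu)$ once and for all; it vanishes near $A\cup Z$. The \textsl{error}
\[ E=\sigma(f)-\tau-\nu \]
has compact support in $\Omega$. It suffices to make it vanish by a deformation of $(f,\nu)$ that is compactly supported in $\Omega$, is $C^1$--small on $f$, and keeps $\nu$ nowhere zero.

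\subsubsection{Step III. Making the error small}

Decompose $E$ along the vectors $(1,1)$ and $(1,-1)$, and let $a\ell$ be one of the two summands. Let $\ell^\perp$ be a unit normal to $\ell$. Take a compactly supported $\psi:\Omega\to[0,1]$ equal to $1$ on $\supp a$, and a number $0<\delta<\min_{\supp\psi}|\nu|$. Choose a partition of unity $\chi_++\chi_-=1$ with $\pm\langle\nu,\ell^\perp\rangle>-\delta$ on $\supp\chi_\pm$. Choose also a $1$--periodic $b$ with $|b|\leq1$ and $b=\pm1$ on $\supp\beta_\pm$. Replace $(f,\nu)$ by
\begin{align*}
\tilde f&=f+a\chi_+\Wave(\ell,\beta_+-1)+a\chi_-\Wave(\ell,\beta_--1),\\
\tilde\nu&=\nu+\delta\psi\, b(\theta)\,\ell^\perp+a\bigl(\chi_+\beta_+(\theta)+\chi_-\beta_-(\theta)\bigr)\ell.
\end{align*}
We pass from $\nu$ to $\tilde\nu$ by switching on the two new terms in order. The first creates no zeroes because of the bound on $\delta$. Once it is present, the $\ell^\perp$--component is non--zero wherever the second term is, so the second creates no zeroes either.

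By (\ref{eq:mod}), for small $\eps$ the summand $a\ell$ of the error has been replaced by a compactly supported term of size less than $2\delta$, and $\|\tilde f-f\|_{C^1}=o(1)$. Fix such an $\eps$ and repeat with the other summand. Since $\delta$ is as small as we like, we may assume that $\sup|E|<\eta$ for any prescribed $\eta>0$.

\subsubsection{Step IV. Removing the error}

Rescale the family of Lemma \ref{lem:family} so that, for all $e$ and all small $\eps$, the values of $LU_e$ are at distance at least $1$ from $\R_{\leq0}e$. Let $C$ bound $|LU_e|$ and $|\partial_zU_e|$; this constant is universal. Take a compactly supported $\psi:\Omega\to[0,1]$ equal to $1$ on $\supp E$, and set
\[ u=\eta\psi\,U_e\big|_{e=\nu/|\nu|},\qquad w=\eta\psi\,(LU_e)\big|_{e=\nu/|\nu|}. \]
Formula (\ref{eq:mod}) applies, and gives
\[ \sigma(f+u)-\tau=\nu+w+E+o(1),\qquad \|u\|_{C^1}\leq C_\Omega C\eta+o(1). \]
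Since $U_e$ is adapted to $e$, the sections $\nu+sw$, $s\in[0,1]$, have no zeroes, and $|\nu+w|\geq\eta\psi$. Where $\psi=1$ this gives $|\nu+w|\geq\eta>\sup|E|$. On the rest of $\supp\psi$ we have $E=0$ and
\[ |\nu+w|\geq\max(\eta\psi,\ |\nu|-C\eta\psi)\geq|\nu|/(1+C). \]
These bounds do not depend on $\eps$. For small $\eps$, the linear homotopy from $\nu+w$ to $\sigma(f+u)-\tau$ therefore has no zeroes, and at its end the error vanishes. As $\eta$ was arbitrary, Theorem \ref{thm:hp} is proved. \hfill$\Box$

\section{The classification up to convex homotopy} \label{sec:convex}

The homotopies of Section \ref{sec:space} create many inflection points. We now forbid them.

\subsection{A warm--up: from two turns to four} \label{ssec:warmup}

Let $S(\alpha)$ be the rotation of angle $\alpha$ about $e_2$. The curves
\[ \tau_\alpha(t)=R(-t)S(\alpha)R(3t)v,\qquad\alpha\in[0,\pi], \]
join $\tau_0=\omega_2$ to $\tau_\pi=S(\pi)\omega_4$. Up to a change of coordinates, this is Saldanha's explicit form of Little's homotopy \cite[Section 5]{Sa1}. We include a verification of its convexity.

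\begin{lemma}[Saldanha] \label{lem:trochoid}
The curves $\tau_\alpha$ are convex.
\end{lemma}
\begin{proof}
The angular velocity of $R(-t)S(\alpha)R(3t)$, read in the moving frame, is $w=3e_3+a$ with $|a|=1$, and it satisfies $w'=-3e_3\times w$. Hence
\[ \det(\tau_\alpha,\tau_\alpha',\tau_\alpha'')=\langle w,v\rangle\bigl(|w|^2-\langle w,v\rangle^2+3w_3\bigr)-3|w|^2v_3=\frac{8+s(17+3s-s^2+9d)}{2\sqrt2}, \]
where $s=1+a_1+a_3$ and $d=a_3-a_1$ satisfy $(s-1)^2+d^2\leq2$. If $s\geq0$, the last bracket is positive. If $s<0$, then $d+4(1-s)\leq\sqrt{34}<6$, so the numerator exceeds $8+35s+39s^2$, which is positive.
\end{proof}

\begin{proposition} \label{prop:warmup}
If $3c=0$, any family of round prolongations of turning number $2$ is convexly homotopic to a round family of turning number $4$.
\end{proposition}
\begin{proof}
Since $3c=0$, there is a map $\varphi:N(c)\to\NS^1$ with $\varphi(p+t)=\varphi(p)+3t$. Deform $Fv$ through $FR(-\varphi)S(\alpha)R(\varphi)v$. On each fibre this is $\tau_\alpha$, up to a rotation and a shift of the parameter.
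\end{proof}

We will see that the hypothesis $3c=0$ cannot be removed by choosing a different homotopy.

\subsection{Statement of the main theorem}

Set
\[ k(c)=2\ \text{ if }3c=0,\qquad k(c)=3\ \text{ if }3c\neq0. \]

\begin{theorem} \label{thm:main}
The following hold for convex Lorentz prolongations on $N(c)$.
\begin{itemize}
\item[a.] Two families, parametrised by a finite CW--complex $K$ and with turning numbers at least $k(c)$, are convexly homotopic if and only if they are formally homotopic.
\item[b.] Two prolongations, one of which has turning number less than $k(c)$, are convexly homotopic if and only if they are homotopic through Lorentz prolongations.
\item[c.] The bound in \textup{(a.)} is optimal for every $N$ and $c$: there are two prolongations, with turning numbers at least $k(c)-1$, that are formally homotopic but not convexly homotopic.
\end{itemize}
\end{theorem}

By Corollary \ref{cor:fibre}, the pairs in (c.) are homotopic through generalised prolongations. Along any such homotopy, the kernel has to become tangent to a fibre.

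\subsection{Convex curves in $\NS^2$}

Let $\SL$ be the space of convex curves $\NS^1\to\NS^2$. The group $\SO(3)$ acts freely on it. The quotient $\SX=\SL/\SO(3)$ is identified with the space of convex curves having a fixed Frenet frame at $t=0$. The circle acts on $\SL$ and on $\SX$ by shifting the parameter, and the $\omega_k$ are fixed points in $\SX$. Jumps in curvature, which appear when convex arcs are concatenated, can be smoothed locally and in families; compare \cite[Section 2]{Sa2}.

\subsubsection{The results of Little and Saldanha}

We use the following facts from \cite{Li} and \cite[Theorems 1 and 2, Sections 6 and 7]{Sa2}.

\begin{lemma}[Little, Saldanha] \label{lem:LS}
\leavevmode
\begin{itemize}
\item[a.] The space $\SX$ has three components: a contractible one containing $\omega_1$; a component $\Xev$ containing $\omega_2,\omega_4,\dots$; and a component $\Xodd$ containing $\omega_3,\omega_5,\dots$.
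\item[b.] There are homotopy equivalences
\[ \Xev\simeq\Omega\NS^3\vee\NS^2\vee\NS^6\vee\NS^{10}\vee\cdots,\qquad \Xodd\simeq\Omega\NS^3\vee\NS^4\vee\NS^8\vee\cdots. \]
On both components, the map to $\Omega\NS^3$ given by lifting the Frenet frame is surjective in homotopy groups.
\item[c.] The set $\SM\subset\Xev$ of concatenations of two simple closed convex curves, both starting with the fixed frame, is a closed, cooriented submanifold of codimension $2$.
\item[d.] The arcs of $\omega_1$ making $6/5$ and $16/5$ turns are homotopic through convex arcs with fixed Frenet frames at the ends.
\end{itemize}
\end{lemma}

\subsubsection{Marked families}

Let $Q\to B$ be a principal circle bundle over a compact metric space, and let $\gamma:Q\to\NS^2$ be a continuous family of smooth immersions of its fibres. A \textsl{marking} consists of finitely many closed sets $C_j$, whose interiors cover $B$, and closed arcs $J_j(b)\subset Q_b$ depending continuously on $b\in C_j$. We require that arcs with different indices be disjoint, and that on each of them $\gamma$ make $6/5$ turns of a rotated copy of $\omega_1$.

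Creating loops on disjoint arcs and then spreading them is the strategy of \cite{dP}. We use loops that are all congruent, so that they can cross the other marked arcs without damaging them.

\begin{lemma} \label{lem:marked}
Suppose that $\gamma$ is marked, and convex over a closed set $B'\subset B$. Then there is a convex family over $B$ whose restriction to $B'$ is convexly homotopic to $\gamma|_{B'}$.
\end{lemma}
\begin{proof}
Reparametrise so that all the curves have constant speed. For now we allow curves that are $C^1$ and piecewise smooth. Let $\Lambda_r$, $r\in[0,1]$, be the homotopy of Lemma \ref{lem:LS} (d.). Extend it to all $r\geq0$ by letting $\Lambda_{r+1}$ be $\Lambda_r$ preceded by two turns of the circle. Choose $0<\delta<C$ such that the geodesic curvature $\kappa$ satisfies $|\kappa|\leq C$ on $\gamma$ and on all $\Lambda_r$, and $\kappa\geq\delta$ on $\gamma|_{B'}$ and on all $\Lambda_r$. Let $\ell>0$ be a lower bound for the lengths of $\omega_1$ and of the $\Lambda_r$. Call a point of a curve \textsl{bad} if $\kappa<\delta$ there.

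Given $\eps>0$, we first deform $\gamma$, keeping $|\kappa|\leq C$ and creating no bad points over $B'$, until every curve satisfies:
\begin{equation} \label{eq:sparse}
\text{in each arc of length less than $\ell$, the bad points have measure at most $\eps$.}
\end{equation}
Choose closed sets $C_j'\subset\operatorname{int}C_j$ that cover $B$, and proceed by induction on $j$. Over $C_j$ we read each curve starting from the initial point of $J_j$, and after each modification we restore constant speed keeping this point fixed. Take functions $\rho,\rho':B\to[0,1]$, with $\rho$ supported in $\operatorname{int}C_j$, with $\rho'$ supported in $\{\rho=1\}$, and with $\rho'=1$ on $C_j'$. Let $n$ be a large integer.

First replace the marked arc $J_j(b)$ by the appropriately rotated $\Lambda_{n\rho(b)}$. Where $\rho=1$, this inserts $2n$ copies of $\omega_1$ at the starting point of the old curve. Next, for $0\leq i<2n$, slide the $i$th copy along the old curve, matching Frenet frames, to the fraction $\rho'(b)\,i/2n$ of its length. Scaling $\rho$, and then $\rho'$, realises both moves as homotopies. Over $C_j'$ the old curve is now cut into $2n$ pieces of equal length, and an arc shorter than $\ell$ meets at most two of them. So (\ref{eq:sparse}) holds there for large $n$. It persists over the earlier sets, because we only insert arcs without bad points, or replace such an arc by another one of length at least $\ell$.

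The markings of index greater than $j$ survive. Indeed, a circle inserted on a marked arc just prolongs it, and we only have to select a subarc continuously. Suppose that the marked arc was $[a,a+l]$, measured by arclength from the starting point. For each circle, inserted at position $x$, we translate this interval forward by the length of $\omega_1$ times $1$, $1-(x-a)/l$, or $0$, according to whether $x\leq a$, $a\leq x\leq a+l$, or $x\geq a+l$. The result lies in the prolonged arc, and the prolonged arcs are disjoint. This completes the induction.

Now let $\gamma_r$ be the convolution of a curve, in $\R^3$ and with respect to arclength, with a mollifier $\varphi_r\geq0$ supported in $[-r,r]$. We have $\gamma''=-\gamma+\kappa\,\gamma\times\gamma'$, and the Frenet frame is Lipschitz with a constant depending only on $C$. Hence
\[ \det(\gamma_r,\gamma_r',\gamma_r'')=\kappa*\varphi_r+O(r), \]
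where the implied constant depends only on $C$. Fix $r_0<\ell/2$ so that the last term is smaller than $\delta/2$ in absolute value for $r\leq r_0$. Then carry out the deformation above with $(\delta+C)\,\eps\sup\varphi_{r_0}\leq\delta/2$. By (\ref{eq:sparse}), the final curves satisfy $\kappa*\varphi_{r_0}\geq\delta/2$, so the curves $\gamma_{r_0}/|\gamma_{r_0}|$ form a convex family over $B$. Over $B'$ we had $\kappa\geq\delta$ throughout. There, the required convex homotopy consists of increasing $r$ from $0$ to $r_0$ and then following the mollified deformation.
\end{proof}

\subsubsection{Two equivariant classes}

Let $u$ be the generator of $H^2_{\NS^1}(\mathrm{pt},\Z)$ given by the universal Euler class. Consider the equivariant vector bundle $\mathcal V=\SL\times_{\SO(3)}\R^3$ over $\SX$.

\begin{proposition} \label{prop:classes}
There is a class $m\in H^2_{\NS^1}(\Xev,\Z)$ that restricts to $3u$ at $\omega_2$ and to $0$ at $\omega_4,\omega_6,\dots$. There is also a class $x\in H^2_{\NS^1}(\Xev,\Q)$, restricting to $k^2u$ at each $\omega_k$, such that, rationally,
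\[ p_1(\mathcal V)=ux,\qquad m\,(x-4u)=0. \]
\end{proposition}
\begin{proof}
Let $\mu\in H^2(\Xev,\Z)$ be dual to $\SM$. Since $\Xev$ is simply connected, the Gysin sequence shows that $\mu$ has an equivariant extension $m$. Write $m_ku$ for its restriction to $\omega_k$. After adding a multiple of $u$, we have $m_4=0$. Under the circle action, a path from $\omega_k$ to $\omega_{k+2}$ sweeps out an equivariant sphere $\Sigma$, and localisation on $\NS^2$ gives
\[ m_k-m_{k+2}=\pm\langle\mu,\Sigma\rangle. \]

For $k\geq4$, use the path given by Lemma \ref{lem:LS} (d.). It leaves more than two turns of $\omega_k$ untouched, so all its curves have a triple point. No curve in $\SM$ has one. Thus $\Sigma$ misses $\SM$, and $m_k=0$ for all even $k\geq4$.

For $k=2$, use the path $\tau_\alpha$. The height of $\tau_\alpha(t)$ is $(\cos\alpha-\sin\alpha\cos3t)/\sqrt2$. If $0<\alpha<\pi$ and the Frenet frames at $t$ and $t'$ agree, comparing heights and signs of vertical velocities gives $3t\equiv3t'$ mod $2\pi$. But shifting $t$ by $2\pi/3$ multiplies the frame by $R(-2\pi/3)$, so $t\equiv t'$. Hence $\Sigma$ meets $\SM$ only at the pole $\alpha=0$.

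A curve close to a shift of $\omega_2$ is the graph of a $4\pi$--periodic height function $h(\theta)$, where $\theta$ is the longitude measured from the initial point. The curve represents a point of $\SM$ exactly when the submersion $(h(2\pi)-h(0),\ h'(2\pi)-h'(0))$ vanishes. On the shifted curve $\tau_\alpha(t_0+\cdot\,)$ the longitude is $2t+O(\alpha)$, so this submersion takes the value
\[ \sqrt2\,\alpha\,\bigl(\cos3t_0,\ -\tfrac32\sin3t_0\bigr)+O(\alpha^2). \]
As $t_0$ goes once around the circle, the value winds three times around the origin. So $m_2=\pm3$, and we choose the coorientation of $\SM$ that makes it $3$.

The Frenet frame at $t=0$ trivialises $\mathcal V$ non--equivariantly. By the Gysin sequence, $p_1(\mathcal V)=ux$ for some $x$. The circle acts on the fibre over $\omega_k$ by rotations of weight $k$, so $x$ restricts to $k^2u$ there. The restrictions of $x^2$, $ux$, $u^2$ and $um$ to the points $\omega_2,\omega_4,\dots$ are $u^2$ times the sequences $(k^4)$, $(k^2)$, $(1)$ and $(3,0,0,\dots)$, which are linearly independent. On the other hand, by Lemma \ref{lem:LS} (b.) and the Serre spectral sequence,
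\[ \dim H^4_{\NS^1}(\Xev,\Q)\leq b_0+b_2+b_4=1+2+1. \]
So a rational class of degree $4$ is determined by its restrictions to the $\omega_k$. Those of $m(x-4u)$ all vanish.
\end{proof}

\subsection{Proof of the main theorem}

By Lemma \ref{lem:round} we may assume that the given prolongations are round, and we may take $K$ connected. Since convexity is open, it is enough to construct homotopies that depend continuously on the point of $N$; they can be smoothed afterwards. Steps I to III prove (a.), Step IV proves (b.), and Step V proves (c.). In (a.) and (b.) only one implication needs an argument.

\subsubsection{Step I. Three disjoint arcs}

Cut $\NS^2$ along three meridians, and thicken the resulting lunes slightly to closed sets $C_j$, $j\in\Z/3$. Let $h$ be a function of the latitude that increases from $2\pi/3$ near the south pole to $4\pi/3$ near the north pole. Define a circle bundle with sections $\mathfrak s_j$ over $C_j$ by the transition rule
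\[ \mathfrak s_{j+1}=\mathfrak s_j+h\quad\text{on } C_j\cap C_{j+1}. \]
The cocycle condition holds because $3h\in2\pi\Z$ near the poles. The three transition functions vary by $2\pi$ in total, so the Euler number is $\pm1$, and this is the Hopf bundle $\NS^3\to\NS^2$. Two different sections are always at least $2\pi/3$ apart. The arcs
\[ I_j=\mathfrak s_j+[0,5\pi/8] \]
are therefore disjoint.

As $\dim N=3$, the classifying map of $N(c)$ can be pushed into $\NS^2\subset\mathbb{CP}^\infty$. We pull the sets $C_j$ and the arcs $I_j$ back to $N\times K$ and $N(c)\times K$. Call a family \textsl{$k$--standard} if, on each of these arcs, it is a rotated copy of $\omega_k|_{[0,5\pi/8]}$. Here $k$ may be any positive real number. Round families of turning number $k$ are $k$--standard. If $k\geq4$, each arc makes at least $5/4$ turns. A $k$--standard family is then marked, even after shrinking the $C_j$ and the $I_j$ slightly.

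\subsubsection{Step II. Standard families}

Let $\gamma_0$ and $\gamma_1$ be convex families that are $k_0$-- and $k_1$--standard, with $k_0,k_1\geq4$. Suppose that their Frenet maps are joined by a homotopy $\Gamma_s$. We claim that they are convexly homotopic.

Put $k_s=(1-s)k_0+sk_1$. Over the arcs $I_j$, consider the Frenet map of the copy of $\omega_{k_s}$ whose initial frame is $\Gamma_s(\mathfrak s_j)$. It agrees with $\Gamma_s$ at the initial points and for $s=0,1$. The union of these loci is a deformation retract of $I_j\times[0,1]$, so the two maps are homotopic relative to $s=0,1$. The arcs being disjoint, homotopy extension lets us assume that they coincide.

Now apply the Smale--Hirsch theorem along the fibres, relative to $s=0,1$ and to slightly shrunk arcs. This is the $h$--principle used in Step I of the proof of Theorem \ref{thm:hp}. We obtain a marked family of immersions over $B=N\times K\times[0,1]$ that joins $\gamma_0$ to $\gamma_1$. Lemma \ref{lem:marked}, with $B'=N\times K\times\{0,1\}$, proves the claim.

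\subsubsection{Step III. Turning number three}

We show that a round family of turning number $3$ is convexly homotopic to a $5$--standard one. Together with Lemma \ref{lem:frenet}, Proposition \ref{prop:warmup} and Step II, this proves (a.).

A convex family $\gamma$ is the same as an equivariant map $N(c)\times K\to\SL$, namely $p\mapsto\gamma(p+\cdot\,)$. Being standard depends only on its projection to $\SX$. Equivariant homotopies of the projection lift to $\SL$, because the circle acts freely on $N(c)\times K$. For our family, the projection is constant with value $\omega_3$. So it suffices to deform the constant equivariant map $\omega_3:\NS^3\to\Xodd$ to a $5$--standard one, and to pull the deformation back.

Regard these maps as sections of a bundle over $\NS^2$ with fibre $\Xodd$. Let $\Delta\subset C_0$ be a small disc disjoint from $C_1\cup C_2$. Its complement is contractible and $\Xodd$ is connected, so the section $\omega_3$ is homotopic to one that equals $\omega_5$ outside $\Delta$. In the trivialisation given by $\mathfrak s_0$, the restriction to $\Delta$ defines an element of $\pi_2(\Xodd,\omega_5)$.

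By Lemma \ref{lem:LS} (b.), the map $\pi_2(\Xodd)\to\pi_2(\Omega\NS^3)$ is a surjection $\Z\to\Z$, hence an isomorphism. Consider the map $(\Xodd,\omega_3)\to(\Xodd,\omega_5)$ that prefixes two turns of the circle, run during the time $[0,4\pi/5]$. It corresponds to a translation of $\Omega\NS^3$, so it induces an isomorphism on $\pi_2$. Our element is thus represented by curves that agree with $\omega_5$ on $[0,4\pi/5]\supset[0,5\pi/8]$. The resulting section is $5$--standard.

\subsubsection{Step IV. Rigidity below the threshold}

Let $\gamma_s$ be a convex homotopy between round prolongations of turning numbers $k_0<k(c)$ and $k_1$.

If $k_0=1$, Lemma \ref{lem:LS} (a.) gives $k_1=1$. It also shows that the inclusion of $\SO(3)\cdot\omega_1$ into its component of $\SL$ is a weak equivalence. As in Lemma \ref{lem:round}, the homotopy can then be deformed into the round prolongations.

If $k_0=2$, then $3c\neq0$ and $k_1$ is even. The equivariant maps $N(c)\to\Xev$ defined by $\gamma_s$ pull $m$ back to a class in $H^2(N,\Z)$ that does not depend on $s$. By Proposition \ref{prop:classes} it equals $3c$ for $s=0$, and it would vanish for $s=1$ if $k_1\geq4$. Hence $k_1=2$, and $\gamma_1=g\gamma_0$ for some $g:N\to\SO(3)$. We must show that $g$ is null--homotopic.

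The Frenet maps of $\gamma_0$ and $\gamma_1$ are homotopic, so $g\circ\pi$ is null--homotopic. Since $\pi$ is surjective on fundamental groups, $g$ lifts to a map $\tilde g:N\to\NS^3$. By Hopf's theorem it remains to see that $\deg\tilde g=0$.

Both ends of the homotopy project to the constant map $\omega_2$. The homotopy therefore closes up to an equivariant map $N(c)\times\R/\Z\to\Xev$. The bundle that $\mathcal V$ induces on $N\times\R/\Z$ is trivialised over $N\times[0,1]$ by $\gamma_s$, and its ends are glued by $g$. Its Pontryagin number is thus $\pm4\deg\tilde g$. Next, pull the classes of Proposition \ref{prop:classes} back to $H^*(N\times\R/\Z,\Q)$. Their restrictions to $N\times\{0\}$ are known, so
\[ u=c,\qquad m=3c+a\,ds,\qquad x=4c+b\,ds, \]
for some $a,b\in H^1(N,\Q)$. The relation $m(x-4u)=0$ becomes $3\,c\,b\,ds=0$. Therefore $p_1=ux=c\,b\,ds=0$, and $\deg\tilde g=0$. This proves (b.).

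\subsubsection{Step V. The bound is optimal}

Put $k=k(c)-1$. Then $kc$ is even: either $k=2$, or $k=1$ and $c=-2c$. By Lemma \ref{lem:round} there is a round prolongation $Fv$ of turning number $k$. In view of (b.), we need a round prolongation of turning number at least $k$ that is homotopic to $Fv$ formally, but not through Lorentz prolongations.

Suppose that $nc=0$ for some $n\geq1$. Choose $\varphi:N(c)\to\NS^1$ with $\varphi(p+t)=\varphi(p)+nt$. Then $FR(2\varphi)v$ is round, with turning number $k+2n$. The loop $t\mapsto R(2t)$ is contractible in $\SO(3)$, so Lemma \ref{lem:frenet} shows that this prolongation is formally homotopic to $Fv$.

Suppose instead that $c$ is not torsion. By Poincar\'e duality there is $a\in H^1(N,\Z)$ with $d=\langle c\,a,[N]\rangle\neq0$. Let $f:N\to\NS^3$ have degree $d$. Since $\pi^*c=0$, the map $f\circ\pi$ is trivial on $H^3$, and so it is null--homotopic on the $3$--skeleton of $N(c)$. As $\pi_4(\NS^3)=\Z/2$, its pointwise square is null--homotopic. Let $g:N\to\SO(3)$ be the projection of the pointwise square $f^2$. By Lemma \ref{lem:frenet}, $gFv$ is formally homotopic to $Fv$. However, $\deg f^2=2d\neq0$, so by Lemma \ref{lem:round} the two are not homotopic through Lorentz prolongations. \hfill$\Box$

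\begin{thebibliography}{CPPP}

\bibitem[CPPP]{CPPP} R. Casals, J.L. P\'erez, \'A. del Pino, F. Presas. \emph{Existence $h$--principle for Engel structures}. Invent. Math. 210 (2017), 417--451.

\bibitem[CPP]{CPP} R. Casals, \'A. del Pino, F. Presas. \emph{Loose Engel structures}. Compos. Math. 156 (2020), 412--434. arXiv:1712.09283.

\bibitem[dP]{dP} \'A. del Pino. \emph{On the classification of prolongations up to Engel homotopy}. Proc. Amer. Math. Soc. 146 (2018), 891--907. arXiv:1708.00295.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev. \emph{Introduction to the $h$--principle}. Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem[Gr]{Gr} M. Gromov. \emph{Partial differential relations}. Springer, 1986.

\bibitem[Li]{Li} J.A. Little. \emph{Nondegenerate homotopies of curves on the unit $2$--sphere}. J. Differential Geom. 4 (1970), 339--348.

\bibitem[PV]{PV} \'A. del Pino, T. Vogel. \emph{The Engel--Lutz twist and overtwisted Engel structures}. Geom. Topol. 24 (2020), 2471--2546. arXiv:1712.09286.

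\bibitem[Sa1]{Sa1} N.C. Saldanha. \emph{The homotopy and cohomology of spaces of locally convex curves in the sphere -- I}. arXiv:0905.2111.

\bibitem[Sa2]{Sa2} N.C. Saldanha. \emph{The homotopy type of spaces of locally convex curves in the sphere}. Geom. Topol. 19 (2015), 1155--1203. arXiv:1207.4221.

\bibitem[Vo]{Vo} T. Vogel. \emph{Existence of Engel structures}. Ann. of Math. 169 (2009), 79--137.

\end{thebibliography}

\end{document}
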